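\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\numberwithin{equation}{section}

\title[Cohomologically trivial automorphisms]{The sharp bound for cohomologically
trivial automorphisms of surfaces of general type with $\chi\ge 189$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the group $\Aut_{\Z}(S)$ of automorphisms of a complex surface of general
type $S$ that act trivially on integral cohomology. We prove that this group has order
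at most $3$ if $\chi(\OO_S)\ge 189$, hence for all but finitely many families of
surfaces. The bound previously known in this range was $4$, which is the optimal one
for rational cohomology.

The bound $3$ is attained by simply connected surfaces with arbitrarily large $\chi$.
As a consequence it is also the sharp bound, in the same range, for the group of
automorphisms homotopic to the identity.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29, 14J50, 57S17.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a complex surface of general type. We write $\Aut_{\Q}(S)$ for the group of
{\em numerically trivial} automorphisms of $S$, those acting as the identity on
$H^*(S,\Q)$, and $\Aut_{\Z}(S)$ for the subgroup of {\em cohomologically trivial} ones,
those acting as the identity on $H^*(S,\Z)$. For a curve of genus at least $2$ both
groups are trivial. The problem of determining how large they can be for a surface goes
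back to Peters \cite{peters}. Cai \cite{cai04} proved that
\begin{equation}\label{cai}
|\Aut_{\Q}(S)|\le 4\qquad\text{if}\qquad \chi(\OO_S)\ge 189,
\end{equation}
and Cai and Liu \cite{cl18,cl24} found surfaces with unbounded $\chi$ for which equality
holds. In this paper we find the optimal bound for integral cohomology, in the same
range.

\begin{thm}\label{A}
Let $S$ be a smooth complex projective surface of general type with
$\chi(\OO_S)\ge 189$. Then $\Aut_{\Z}(S)$ has order at most $3$.
\end{thm}

The minimal surfaces of general type with $\chi\le 188$ form finitely many families,
about which we make no claim. The bound does not improve if one discards finitely many
more families:

\begin{thm}\label{B}
There exist minimal surfaces of general type $S$, with $\chi(\OO_S)$ arbitrarily large,
of each of the following kinds:
\begin{itemize}
\item[i)] $S$ is simply connected and $\Aut_{\Z}(S)=\Aut_{\Q}(S)\cong\Z_3$;
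\item[ii)] $\Aut_{\Q}(S)\cong\Z_4$.
\end{itemize}
\end{thm}

The rational problem is well understood for irregular surfaces. The group
$\Aut_{\Q}(S)$ is trivial if $q(S)\ge 3$ and has order at most $2$ if $q(S)=2$
(\cite{clz}). A minimal surface with $|\Aut_{\Q}(S)|=4$ is isogenous to a product if
$q(S)=1$ (\cite{cl18}), and also if $q(S)=0$, $K_S$ is ample and the invariants are
large (\cite{cl24}). In the latter case the group is $\Z_2^2$, and this group occurs for
unbounded $\chi$. Together with Theorem \ref{B}, ii), this shows that neither group of
order $4$ can be excluded by looking at rational cohomology alone.

Much less was known about $\Aut_{\Z}(S)$; we refer to \cite{catliu} and \cite{cf} for a
discussion. Cai \cite{cai07} constructed surfaces with unbounded $p_g$ and an involution
acting trivially on $H^2(S,\Z)$. Catanese and Frapporti \cite{cf} computed both groups
for the surfaces isogenous to a product with $p_g=q=0$, finding an example with
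$|\Aut_{\Q}(S)|=192$ and one with $\Aut_{\Z}(S)\cong\Z_2$. To our knowledge,
\eqref{cai} was the best general upper bound for $|\Aut_{\Z}(S)|$ for large $\chi$, and
$2$ is the largest value appearing in the literature.

The two theorems also give the sharp bound for the group $\Aut_{\sharp}(S)$ of
automorphisms homotopic to the identity, which is studied in \cite{catliu}.

\begin{cor}\label{C}
For every $n\ge 189$, the maximum of $|\Aut_{\Z}(S)|$ and the maximum of
$|\Aut_{\sharp}(S)|$ over all surfaces of general type with $\chi(\OO_S)\ge n$ are both
equal to $3$.
\end{cor}

The proof of Theorem \ref{A} compares two kinds of information on the fixed points of
a group $G$ of order $4$. If $G$ is cohomologically trivial, then the unimodularity of
the intersection form forces $G$ to fix almost $b_2(S)$ isolated fixed points of each of
its involutions. This is an argument in equivariant cohomology, in the spirit of the
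work of Edmonds \cite{edmonds} and McCooey \cite{mccooey} on $4$-manifolds with $H_1=0$.
On the other hand, the geometry of the canonical system and the logarithmic
Bogomolov--Miyaoka--Yau inequality show that there are fewer such points. The use of
the Lefschetz and signature formulas together with the canonical map is due to Peters
\cite{peters} and Cai \cite{cai04}.

In \S\ref{secfour} we describe the canonical system of a surface with a numerically
trivial group of order $4$. In \S\ref{secexamples} we construct the surfaces of Theorem
\ref{B}. Theorem \ref{A} and Corollary \ref{C} are proved in \S\ref{secbound}.
\bigskip

\noindent{\bf Notation and conventions.} All varieties are complex. For a smooth
projective surface $S$ we write $K=K_S$, $p_g$, $q$, $\chi=1-q+p_g$ and $b_2$ for the
usual invariants, and $\equiv$ for numerical equivalence. The topological Euler
characteristic of a space $X$ is $e(X)$, and the fixed locus of an automorphism $g$ of
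$X$ is $X^g$. The cyclic group of order $n$ is $\Z_n$. A {\em $(-2)$-curve} is a smooth
rational curve with self-intersection $-2$. Given a fibration, a divisor is
{\em vertical} if its components are contained in fibres and {\em horizontal} if none
of them is.

\section{Groups of order four}\label{secfour}

Throughout this section $S$ is a minimal surface of general type with $\chi\ge 189$. We
write $|K|=|M|+Z$, where $Z$ is the fixed part, and we denote by $b$ the number of base
points of $|M|$.

Besides \eqref{cai} and the general theory of surfaces (\cite{bhpv}), we use the
following results.
\begin{itemize}
\item[(a)] (\cite{miyaoka}, \cite{langer}.) If $D$ is a reduced simple normal crossing
divisor on $S$, then $(K+D)^2\le 3e(S\setminus D)$. For $D=0$ this gives $K^2\le 9\chi$
and $e(S)\ge 3\chi$.
\item[(b)] (\cite[\S 1]{horikawa}.) If $T$ is a minimal surface of general type with
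$p_g(T)\ge 5$ whose canonical image is a curve, then $K_T^2\ge 4p_g(T)-7$.
\item[(c)] (\cite[\S 1]{beauville}.) A nondegenerate surface in $\pp^n$ has degree at
least $n-1$, and at least $2n-2$ if it is not birationally ruled.
\item[(d)] (Lefschetz formula and $G$-signature theorem, \cite[\S 6]{as}.) Let
$1\ne g\in\Aut_{\Q}(S)$. Then $e(S^g)=e(S)$, and the signature $K^2-8\chi$ of $S$ is a
sum of contributions of the components of $S^g$. An isolated point with rotation angles
$\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$. A curve $C$ with
normal rotation angle $\theta$ contributes $C^2/\sin^2(\theta/2)$.
\end{itemize}
We also use repeatedly that a numerically trivial automorphism fixes every holomorphic
$2$-form, and maps every irreducible curve of negative self-intersection to itself.

The fixed locus of an involution $\si\in\Aut_{\Q}(S)$ consists of isolated points and of
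a smooth curve $R=R_{\si}$, possibly empty or disconnected. If $C$ is a union of
components of $R$ we set
$$\mu(C):=(K-R)C=KC-C^2 .$$

\begin{lem}\label{involution}
Let $\si\in\Aut_{\Q}(S)$ be an involution. Then $R\le Z$ and
\begin{equation}\label{basic}
8\chi=K(K-R)+\mu(R).
\end{equation}
Every component $C$ of $R$ satisfies $\mu(C)\ge 0$. If $C^2\le 0$, then $\mu(C)\ge 2$,
$KC\le\mu(C)$, and a nontrivial automorphism of $C$ of finite order has at most
$3\mu(C)$ fixed points.
\end{lem}
\begin{proof}
An invariant $2$-form vanishes along $R$, so $R\le Z$. By (d) we have $K^2-8\chi=R^2$,
which is \eqref{basic}. If $C^2>0$, then $C$ is nef and $\mu(C)\ge 0$ because $K-R$ is
effective. Assume $C^2\le 0$. Then $0\le KC\le\mu(C)$. The integer $\mu(C)$ is even by
adjunction, and it is nonzero by the index theorem. Finally, the number of fixed points
is at most $2g(C)+2=KC+C^2+4\le\mu(C)+4\le 3\mu(C)$.
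\end{proof}

\begin{lem}\label{quotient}
Let $G\subset\Aut_{\Q}(S)$ be a subgroup and let $T$ be a smooth minimal model of $S/G$.
Then $p_g(T)=p_g$, and the canonical map of $S$ is the composition of
$S\dashrightarrow T$ with the canonical map of $T$. Moreover $K^2\ge |G|K_T^2$. If $G$
is generated by an involution, then $K(K-R)\ge 2K_T^2$.
\end{lem}
\begin{proof}
The first two statements hold because $H^0(K_T)=H^0(K)^G=H^0(K)$. Let
$\epsilon\colon S'\to S$ be a sequence of blow-ups such that $\pi\colon S'\to T$ is a
morphism, and set $P:=\pi^*K_T$, a nef divisor. Put $R':=R$ if $|G|=2$ and $R':=0$
otherwise. By the ramification formula $\epsilon^*(K-R')\sim P+N$, where $\epsilon_*N$ is
effective. Since $-N$ is $\epsilon$-nef, $N$ is effective by the negativity lemma. As
$\epsilon^*K$ and $P$ are nef, we get
$K^2\ge K(K-R')\ge \epsilon^*K\cdot P\ge P^2=|G|K_T^2$.
\end{proof}

\begin{prop}\label{structure}
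Let $G\subset \Aut_{\Q}(S)$ be a subgroup of order $4$. Then $q\le 3$ and $(S,G)$ is of
one of the following types.
\begin{itemize}
\item[I:] The canonical map is generically finite. Every component of $Z$ has
self-intersection $\le 0$, and for every involution of $G$ one has
\begin{equation}\label{budgetI}
b+MZ+K(Z-R)+\mu(R)\le 24.
\end{equation}
\item[II:] The system $|M|$ is free and composed with a fibration $f\colon S\to B$ whose
general fibre $F$ has genus $3$, and $G$ acts trivially on $B$. There is an involution
$\si\in G$ such that $F/\si$ is an elliptic curve on which $G/\langle\si\rangle$ acts by a
nontrivial translation. One has $R_{\si}=H+R_0$ and $Z=H+V$, where $H$ is horizontal,
$HF=4$, the divisors $R_0\le V$ are vertical, and
\begin{equation}\label{budgetII}
HV+K(V-R_0)+\mu(R_0)\le 16.
\end{equation}
If $\tau\ne\si$ is another involution of $G$, then $R_{\tau}$ is vertical and
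$\mu(R_{\tau})\le 22$.
\end{itemize}
\end{prop}
\begin{proof}
Assume first that the canonical image $\Sigma$ is a surface. Let $T$ be a minimal model
of $S/G$ and let $d$ be the degree of $T\dashrightarrow\Sigma$. If $d=1$ then $\Sigma$ is
not ruled, so (c) gives $d\deg\Sigma\ge 2p_g-4$ in any case. Therefore
$$M^2-b\ge 4d\deg\Sigma\ge 8p_g-16=8\chi+8q-24.$$
Substituting $K(K-R)=M^2+MZ+K(Z-R)$ in \eqref{basic} we obtain
$$b+MZ+K(Z-R)+\mu(R)\le 24-8q .$$
All terms on the left are nonnegative, so $q\le 3$ and \eqref{budgetI} holds. Notice that
$K^2\ge M^2>24^2$. If a component $C$ of $R$ had $C^2>0$, the index theorem would give
$\mu(C)\ge MC\ge\sqrt{M^2}>24$. So $C^2\le 0$ for all such $C$. Hence $KR\le\mu(R)$ and
$KZ\le 24$. By the index theorem again, every component $\Ga$ of $Z$ satisfies
$\Ga^2\le (K\Ga)^2/K^2<1$. This is type I.

Assume now that $\Sigma$ is a curve. Then $M\equiv aF$, where $F$ is the general member
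of an irreducible pencil and
$$a\ge p_g-1=\chi+q-2\ge 187 .$$
From $9\chi\ge K^2\ge aKF\ge a^2F^2$ we get $F^2=0$ and $KF\le 8$. So the pencil is a
fibration $f\colon S\to B$ of genus $\gamma$ with $2\le\gamma\le 5$, and $|M|$ is the
pull-back of a complete free system of degree $a$ on $B$. The group $G$ acts on $B$, and
it acts trivially on $H^1(B,\Q)$ and on $\Sigma$. If $g(B)\le 1$ then $B\to\Sigma$ is an
isomorphism. So in any case $G$ acts trivially on $B$, hence faithfully on $F$. A nonzero
$2$-form induces a nonzero invariant $1$-form on $F$, thus $g(F/G)\ge 1$.

Let $G'\subset G$ be a subgroup with $g(F/G')\ge 2$, and let $T$ be a minimal model of
$S/G'$. The canonical map of $T$ is composed with a pencil of curves of genus $\ge 2$.
Hence $T$ is of general type, and by (b)
\begin{equation}\label{hor}
K_T^2\ge 4\chi+4q-11 .
\end{equation}
For $G'=G$ this contradicts $4K_T^2\le K^2\le 9\chi$. Therefore $F/G$ is elliptic.

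Let $\tau\in G$ be an involution with $g(F/\tau)\ge 2$. By \eqref{basic}, \eqref{hor}
and Lemma \ref{quotient} we have $\mu(R_{\tau})\le 22$. Suppose that $R_\tau$ has a
horizontal component $C$, and let $m\le KF\le 8$ be its multiplicity in $Z$. If $C^2>0$,
then $\mu(C)\ge MC\ge a$. If $C^2\le 0$, then $a\le (K-mC)C\le 8\mu(C)\le 176$. Both are
impossible. So $R_{\tau}$ is vertical and $\tau$ acts freely on $F$.

Since $F\to F/G$ is ramified, some involution $\si\in G$ has fixed points on $F$. By what
we have just seen $F/\si$ is elliptic, so $G/\langle\si\rangle$ acts on it by a
translation. In particular the elements of $G\setminus\langle\si\rangle$ act freely on $F$,
and the previous paragraph applies to every involution $\tau\ne\si$. Write
$R_{\si}=H+R_0$, with $H$ horizontal and $R_0$ vertical. The Hurwitz formula gives
$HF=2\gamma-2=ZF$, hence $V:=Z-H$ is vertical. Since $K-R_{\si}\equiv aF+V-R_0$ and
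$HR_0=0$, formula \eqref{basic} becomes
$$8\chi=2a(2\gamma-2)+HV+K(V-R_0)+\mu(R_0).$$
It follows that $\gamma\le 3$. If $\gamma=2$, then $F\to F/G$ is an abelian cover with
exactly one branch point, which is impossible. So $\gamma=3$, and the sum of the last
three terms is $8(\chi-a)\le 16-8q$. This gives $q\le 2$ and \eqref{budgetII}.
\end{proof}

\section{The examples}\label{secexamples}

In this section we prove Theorem \ref{B}. By \eqref{cai}, it is enough to produce
numerically trivial automorphisms of order $3$ and of order $4$ on minimal surfaces with
unbounded $\chi$, the former on simply connected surfaces. Indeed the cohomology of a
simply connected surface has no torsion, so that $\Aut_{\Z}=\Aut_{\Q}$.
\medskip

\noindent{\bf Order 3.} We take a base change of a pencil of curves on an abelian surface
and then a quotient. This way of obtaining covers with the same geometric genus as their
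base is due to Beauville \cite{beauville} and was developed by Ciliberto, Pardini and
Tovena \cite{cpt}.

Let $E=\C/\Z[i]$, with Weierstrass functions $\wp$ and $\zeta$. The only zero of $\wp$ is
the $2$-torsion point $(1+i)/2$. Consider the abelian surface
$$A:=\{(z_1,z_2,z_3)\in E^3\ |\ z_1+z_2+z_3=0\}$$
and let $g$ be the automorphism of $A$ that permutes the coordinates cyclically. The fixed
points of $g$ are the nine points $(z,z,z)$ with $3z=0$, and $g$ has no nonzero
invariants in $H^1(A,\C)$. Set
$$\varphi:=\zeta(z_1)+\zeta(z_2)+\zeta(z_3),$$
where the $z_j$ are lifted to complex numbers with sum zero. The quasi-periods of $\zeta$
are additive, so $\varphi$ is a rational function on $A$. It is $g$-invariant and odd, and
the addition theorem gives
\begin{equation}\label{addition}
\varphi^2=\wp(z_1)+\wp(z_2)+\wp(z_3).
\end{equation}
The polar divisor of $\varphi$ is the ample divisor $E_1+E_2+E_3$, where $E_j=\{z_j=0\}$.
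These curves meet only at the origin, with distinct tangents. Near the origin $\varphi$
differs by a holomorphic function from
$$\frac{z_1z_2+z_2z_3+z_3z_1}{z_1z_2z_3},$$
whose numerator vanishes on the two eigenlines of $g$. Blow up the origin, with
exceptional curve $\Theta_0$, and then the two points of $\Theta_0$ given by the
eigenlines, with exceptional curves $\Theta_+$ and $\Theta_-$. On the resulting surface $Y$
the function $\varphi$ is a morphism $Y\to\pp^1$, whose fibre over $c$ we denote by $Y_c$.
The curves $\Theta_{\pm}$ are sections, and each of them is preserved by $g$ and by $-1$.
The fibre $Y_{\infty}=\Theta_0+E_1+E_2+E_3$ is a singular stable curve of genus $3$.

\begin{lem}\label{pencil}
\begin{itemize}
\item[i)] If $Y_c$ is smooth then $Y_c/g$ is an elliptic curve. Its $j$-invariant is a
nonconstant rational function of $c^2$.
\item[ii)] $Y_0$ is smooth and $Y_0/\langle g,-1\rangle$ is rational.
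\item[iii)] For every $c\ne\infty$, pull-back identifies $H^1(A,\C)$ with the sum of the
nontrivial eigenspaces of $g$ in $H^*(Y_c,\C)$.
\end{itemize}
\end{lem}
\begin{proof}
We have $d\varphi=-\sum\wp(z_j)dz_j$. So the critical points of $\varphi$ outside
$Y_{\infty}$ are the points where all $z_j$ are nonzero and all $\wp(z_j)$ are equal. Since
$z_j=-z_k$ forces the third coordinate to vanish, these are the eight nonzero fixed points
of $g$. At $(z,z,z)$ the Hessian is $-\wp'(z)\sum dz_j^2$, which is nondegenerate on the
plane $\sum dz_j=0$. So these points are nodes of their fibres. By \eqref{addition} none of
them lies on $Y_0$.

On a smooth fibre $g$ fixes exactly the two points on $\Theta_{\pm}$, so the quotient is
elliptic by the Hurwitz formula. The involution $-1$ acts nontrivially on $Y_0$, hence on
$Y_0/g$, and it fixes $Y_0\cap\Theta_+$. This proves ii).

If $Y_c$ is smooth, then $H^1(A,\C)\to H^1(Y_c,\C)$ is injective, because the image of $Y_c$
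in $A$ is ample. So iii) follows by comparing dimensions. If $Y_c$ is singular and
$c\ne\infty$, then $H^1(Y_c,\C)$ injects into the cohomology of a nearby fibre. Moreover $g$,
having odd order, preserves both branches at each node, hence every component of $Y_c$. So
iii) holds in this case too.

Finally, $-1$ identifies $Y_c/g$ with $Y_{-c}/g$, and the Jacobian of $Y_c$ is isogenous to
$A\times (Y_c/g)$. If the $j$-invariant were constant, the smooth fibres would fall into
countably many isomorphism classes by the Torelli theorem, hence they would all be
isomorphic. This is impossible, since $Y_{\infty}$ is stable and singular.
\end{proof}

Let $m$ be an odd positive integer and let $\eta:=e^{2\pi i/6}$. Consider the surface
$$\widetilde X:=\{(y,s)\in Y\times\pp^1\ |\ \varphi(y)=s^{3m}\}$$
with the automorphism $h(y,s):=(-g(y),\eta s)$ of order $6$. Set
$X:=\widetilde X/\langle h\rangle$ and let $X'\to X$ be the minimal resolution. The function
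$t=s^6$ defines a fibration $X'\to\pp^1$ of genus $3$. The automorphism $(g,1)$ of
$\widetilde X$ induces an automorphism $\rho$ of order $3$ of $X$ and of $X'$. Since
$h^4=(g,\eta^4)$, the automorphism $\rho$ is also induced by $(1,\eta^2)$. In particular it
fixes pointwise the fibres of $X$ over $t=0$ and $t=\infty$.

\begin{prop}\label{three}
The surface $X'$ is simply connected and $\rho\in\Aut_{\Q}(X')$. One has
$\chi(\OO_{X'})\ge m/12$, and $X'$ is of general type for $m\ge 25$.
\end{prop}
\begin{proof}
Let $\widetilde U\subset\widetilde X$ and $U\subset X$ be the open sets where
$s\ne 0,\infty$. The surface $\widetilde U$ is \'etale over $Y$ and $\langle h\rangle$ acts
freely on it, so $U$ is smooth. The only singular points of $\widetilde X$ lie over the three
nodes of $Y_{\infty}$, and they have local equation $uv=w^{3m}$ with $w=1/s$. Their stabilizer
is generated by $h^3=(-1,-1)$, which preserves both branches of $Y_{\infty}$. So $u,v$ can
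be chosen in such a way that $h^3$ acts diagonally. It follows that all the singularities of
$X$ are toric, and they are resolved by chains of smooth rational curves.

By Lemma \ref{pencil}, iii) and the Leray spectral sequence, the sum of the nontrivial
eigenspaces of $(g,1)$ in $H^*_c(\widetilde U,\C)$ is $H^1(A,\C)\otimes H^*_c(\C^*,\C)$. The
rotation $(1,\eta^4)$ acts trivially on this space, so $h^4$ has no nonzero invariants in
it. Hence $\rho$ acts trivially on $H^*_c(U,\C)=H^*_c(\widetilde U,\C)^h$. Since $\rho$ has
finite order and is the identity on $X\setminus U$, it acts trivially on $H^*(X,\C)$. It
fixes each singular point of $X$ and, having odd order, it preserves each curve of the
corresponding chain. Therefore $\rho\in\Aut_{\Q}(X')$.

The curve $\Theta_+$ induces a section of $X'\to\pp^1$, so $\pi_1(X')$ is generated by loops
in any smooth fibre. By Lemma \ref{pencil}, ii) the fibre over $t=0$ is supported on a tree
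of smooth rational curves. The preimage of a small disc around $t=0$ is therefore simply
connected, and it contains smooth fibres. Hence $\pi_1(X')=1$.

Let $W\to\pp^1$ be the relatively minimal model of $X'/\rho\to\pp^1$. By Lemma \ref{pencil},
i) this is an elliptic fibration whose $j$-invariant is a nonconstant function of $c^2=t^m$.
Thus $12\chi(\OO_W)=e(W)\ge\deg j\ge m$. Since $\rho$ is numerically trivial,
$\chi(\OO_{X'})=\chi(\OO_W)$ and all $2$-forms of $X'$ come from $W$. For $m\ge 25$ we get
$p_g(X')\ge 2$, and the canonical map of $X'$ is composed with the genus $3$ fibration. Hence
$X'$ is of general type.
\end{proof}

The minimal models of the surfaces $X'$ give Theorem \ref{B}, i).
\medskip

\noindent{\bf Order 4.} Here $S$ is the resolution of a quotient of a product of two
hyperelliptic curves. Let $\Z_4\times\Z_2=\langle g\rangle\times\langle\tau\rangle$ act as
follows, for $n\ge 1$:
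\begin{align*}
F&\colon y^2=x^8+1, & g(x,y)&=(ix,-y), & \tau(x,y)&=(-x,-y);\\
C&\colon w^2=z^{8n}+1, & g(z,w)&=(iz,w), & \tau(z,w)&=(z,-w).
\end{align*}
The nontrivial stabilizers on $C$ are $\langle g\rangle$, at the four points over
$z=0,\infty$, and $\langle\tau\rangle$, at the Weierstrass points. On $F$ the elements $g$
and $\tau$ have no fixed points, while $g^2$ has four. So the quotient $X$ of $F\times C$ by
the diagonal action has four nodes and no other singularities. Its minimal resolution $S$
is a minimal surface of general type with $K^2=8n-4$.

The automorphism $(g,1)$ induces an automorphism $\rho$ of $S$ of order $4$. Since $\rho$ is
also induced by $(1,g^{-1})$, it preserves each of the four exceptional curves. The forms
$dx/y$ and $x^2dx/y$ are $\tau$-invariant, while $x\,dx/y$ is $\tau$-anti-invariant and
$g$-invariant. So $g$ acts trivially on the $(-1)$-eigenspace of $\tau$ in $H^1(F,\C)$, and
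with eigenvalues $\pm i$ on the $(+1)$-eigenspace. As $\tau$ acts as $-1$ on $H^1(C,\C)$, the
K\"unneth formula shows that $H^1(X,\C)=0$ and that $\rho$ acts trivially on $H^2(X,\C)$.
Hence $\rho\in\Aut_{\Q}(S)$, which proves Theorem \ref{B}, ii).

\section{The bound}\label{secbound}

We first derive the corollary from the two theorems.

\begin{proof}[Proof of Corollary \ref{C}]
One has $\Aut_{\sharp}(S)\subset\Aut_{\Z}(S)$, so the upper bounds follow from Theorem
\ref{A}. An orientation preserving homeomorphism of a closed simply connected $4$-manifold
that acts trivially on $H_2$ is isotopic to the identity through homeomorphisms
(\cite{perron}, \cite{quinn}, \cite{gghkp}). Hence $\Aut_{\sharp}(S)\cong\Z_3$ for the
surfaces of Theorem \ref{B}, i).
\end{proof}

We do not know whether these automorphisms of order $3$ are smoothly isotopic to the
identity.

\begin{proof}[Proof of Theorem \ref{A}]
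The group $\Aut_{\Z}(S)$ injects into the corresponding group of the minimal model, so we
may assume that $S$ is minimal. By \eqref{cai} it is enough to show that
$G:=\Aut_{\Z}(S)$ does not have order $4$. We assume that it does, and we use the notation
of \S\ref{secfour}. The action on integral cohomology enters only through Step
\ref{lattice}.

\begin{step}\label{lattice}
Let $\si\in G$ be an involution. Let $r$ be the number of components of $R_{\si}$, and let
$k$ be the number of isolated points of $S^{\si}$ that are fixed by $G$. Then
$$k+2r\ge e(S)-2\ \text{ if } G\cong\Z_4,\qquad
k+2r\ge e(S)-4-4q\ \text{ if } G\cong\Z_2^2 .$$
\end{step}

Let $\Lambda\subset H^2(S,\Z)$ be the image of the equivariant cohomology group
$H^2_G(S,\Z)$. Consider the spectral sequence
$H^i(G,H^j(S,\Z))\Rightarrow H^{i+j}_G(S,\Z)$. Since $G$ is cohomologically trivial,
$E_2^{0,2}$ is the whole group $H^2(S,\Z)$. The two differentials that start from it take
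values in
$$H^2(G,H^1(S,\Z))\cong\Hom(G,\Q/\Z)^{2q}$$
and in a quotient of $H^3(G,\Z)$. The last group is $0$ for $G=\Z_4$ and $\Z_2$ for
$G=\Z_2^2$. Hence $H^2(S,\Z)/\Lambda$ is generated by $s$ elements, where $s=2q$ in the first
case and $s=4q+1$ in the second. The intersection form on $H^2(S,\Z)/\mathrm{torsion}$ is
unimodular, so its restriction to $\Lambda$ has rank at least $b_2-2s$ modulo $2$.

We now bound this rank from above. Let $x,y\in H^2_G(S,\Z)$, and restrict them to
$H^2_{\langle\si\rangle}(S,\F_2)$. Write $H^*(\langle\si\rangle,\F_2)=\F_2[u]$ with
$\deg u=1$. The localization formula modulo $2$ (see \cite{ap}) expresses the intersection
number of the underlying classes as
$$x\cdot y=\sum_{C}\int_C\frac{x|_C\; y|_C}{w(N_C)}\quad\text{in }\F_2[u,u^{-1}].$$
Here $C$ runs over the components of $S^{\si}$, and $w(N_C)$ is the top equivariant
Stiefel--Whitney class of the normal bundle. One has
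$H^2_{\langle\si\rangle}(C,\Z)=H^2(C,\Z)\oplus\Z_2$. Since $x$ is an integral class, it follows
that $x|_C=x_C+\epsilon_C(x)u^2$, with $x_C\in H^2(C,\F_2)$ and $\epsilon_C(x)\in\F_2$.

If $C$ is a curve, its contribution depends on $x$ only through $(x_C,\epsilon_C(x))\in\F_2^2$,
so it is a bilinear form of rank at most $2$. An isolated point $p$ contributes
$\epsilon_p(x)\epsilon_p(y)$. If $p$ is not fixed by $G$, then its orbit consists of two
isolated points $p,p'$ of $S^{\si}$. Since $x$ and $y$ are $G$-equivariant, $\epsilon_p$ and
$\epsilon_{p'}$ agree on them, and the two contributions cancel. So the rank is at most
$k+2r$. The claim follows, because $b_2=e(S)-2+4q$.

\begin{step}\label{klein}
$G$ is cyclic.
\end{step}

Assume that $G\cong\Z_2^2$. By Proposition \ref{structure}, for either type there are two
distinct involutions $\si_1,\si_2\in G$ such that $\mu(R_{\si_j})\le 24$ and all components of
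$R_{\si_j}$ have self-intersection $\le 0$. We apply Step \ref{lattice} to $\si_1$. Lemma
\ref{involution} gives $r\le 12$.

Let $p$ be an isolated point of $S^{\si_1}$ fixed by $G$. The action of $G$ on $T_pS$ is
faithful and $\si_1$ acts as $-1$, so $\si_2$ acts as a reflection. Thus $p$ lies on a
component of $R_{\si_2}$, on which $\si_1$ acts nontrivially. By Lemma \ref{involution} we get
$k\le 3\mu(R_{\si_2})\le 72$. Since $q\le 3$, Step \ref{lattice} gives $e(S)\le 112$,
contradicting $e(S)\ge 3\chi$.
\bigskip

From now on $g$ is a generator of $G\cong\Z_4$, $\si:=g^2$, $R:=R_{\si}$, and $r$ is the number
of components of $R$. To treat the two types together, for type I we set $H:=0$, $V:=Z$ and
$R_0:=R$. For both types we put
$$\mu_0:=\mu(R_0),\qquad N:=b+MV+K(V-R_0).$$
For type II one has $b=MV=0$. So Proposition \ref{structure} and Lemma \ref{involution} give
\begin{equation}\label{budget}
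\begin{array}{lll}
N+\mu_0\le 24, & r\le \mu_0/2 & \text{for type I},\\[2pt]
N+\mu_0+HV\le 16,\quad & r\le 4+\mu_0/2\quad & \text{for type II}.
\end{array}
\end{equation}
In both cases all components of $V$ have self-intersection $\le 0$. No component of $H$ is fixed
pointwise by $g$, since $g$ acts freely on $F$. We write $R_0=R_2+R_4$, where $R_4$ is the union
of the curves fixed pointwise by $g$, and we set
$$c:=e(R^g).$$
The isolated points of $S^{\si}$ are of three kinds:
\begin{itemize}
\item[--] $\alpha$ points fixed by $g$, at which $g$ has eigenvalues $i,-i$;
\item[--] $\beta$ points fixed by $g$, at which $g$ acts as the scalar $i$ or $-i$; we call
them {\em scalar points};
\item[--] $\delta$ points not fixed by $g$; we call them {\em moving points}.
\end{itemize}

\begin{step}\label{count}
One has
$$\delta=c-e(R),\qquad \alpha=2\chi-\frac c2-R_4^2,\qquad c\le 2r+2.$$
\end{step}

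The Lefschetz formulas for $\si$ and $g$ read
$$e(S)=\alpha+\beta+\delta+e(R),\qquad e(S)=\alpha+\beta+c,$$
and they give the first equality. At an isolated point of $S^g$ lying on $R$ one of the
eigenvalues of $g$ is $-1$, so such a point does not contribute to the signature formula.
Hence $K^2-8\chi=\alpha-\beta+2R_4^2$. Adding $e(S)=\alpha+\beta+c$ and using Noether's formula
we get the second equality. The inequality is Step \ref{lattice}, since
$k=\alpha+\beta=e(S)-c$.

\begin{step}\label{bmy}
One has
\begin{equation}\label{master}
2\chi\le 2\delta-\frac c2-3R_4^2+2r+14N .
\end{equation}
\end{step}

Let $D$ be the union of $R$ and of the $(-2)$-curves contained in $V$. A $(-2)$-curve
$C\not\subset R$ is preserved by $\si$, which fixes exactly two points of it. At a point of
$C\cap R$ the tangent line to $C$ is the $(-1)$-eigenspace of $\si$. The $(-2)$-curves of $S$
form configurations of type $ADE$, so $D$ has simple normal crossings and all its singular
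points are fixed by $\si$. Thus $D\setminus D^{\si}$ is a disjoint union of copies of $\C^*$.
Consequently $e(S\setminus D)=e(S^{\si})-e(D^{\si})$ is the number of isolated points of
$S^{\si}$ outside $D$. If $\beta'$ is the number of scalar points outside $D$, we get
$$e(S\setminus D)\le\alpha+\delta+\beta'.$$
Let $n$ be the number of connected components of $D$ disjoint from $R$. Then
$(K+D)D=-2\chi(\OO_D)\ge -2(r+n)$. Since $KD=KR$ and $K^2=8\chi+R^2$, we have
$$(K+D)^2\ge 8\chi+R^2+KR-2(r+n)=8\chi-e(R)-2(r+n).$$
Inequality (a) of \S\ref{secfour} and the two equalities of Step \ref{count} now give
$$2\chi\le 2\delta-\frac c2-3R_4^2+2r+3\beta'+2n .$$
It remains to prove that $3\beta'+2n\le 14N$.

Let $\Ga$ run over the components of $V$ not contained in $D$. For each of them let $m$ be its
multiplicity in $V$, let $p$ be its arithmetic genus, and set $\kappa:=K\Ga\ge 1$. Then
$\sum_{\Ga} m\kappa\le K(V-R_0)$.

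At a scalar point $g$ acts as $-1$ on the fibre of the canonical bundle, so every $2$-form
vanishes there. Hence a scalar point outside $D$ is a base point of $|M|$ or lies on some
$\Ga$. We claim that $g$ fixes at most $p+2$ points of $\Ga$. If $g(\Ga)\ne\Ga$, then
$\Ga\cdot g(\Ga)=\Ga^2\le 0$ and there are no such points. Otherwise $g$ acts with order $4$ on
the normalization of $\Ga$, because $\Ga\not\subset R$. If $\tilde p$ is the genus of the
normalization, then by the Hurwitz formula $g$ has at most $(2\tilde p+6)/3\le\tilde p+2$
fixed points on it. As $\Ga$ has at most $p-\tilde p$ singular points, the claim follows. So
$$\beta'\le b+\sum_{\Ga}(p+2).$$

Next let $\Delta$ be a connected component of $D$ disjoint from $R$, and let $V_{\Delta}$ be the
part of $V$ supported on $\Delta$. We have $KV_{\Delta}=0$ and $V_{\Delta}^2<0$, hence
$(M+Z-V_{\Delta})V_{\Delta}>0$. So either $M\Delta>0$ or $\Delta$ meets some $\Ga$. The first
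case occurs at most $MV$ times. The number of the $\Delta$ that meet a given $\Ga$ is at most
$$(Z-m\Ga)\Ga\le (K-m\Ga)\Ga=\kappa+m(\kappa+2-2p).$$
Finally,
$$3(p+2)+2\kappa+2m(\kappa+2-2p)\le 6+2\kappa+2m\kappa+4m\le 14m\kappa .$$
Summing over $\Ga$ we obtain $3\beta'+2n\le 3b+2MV+14K(V-R_0)\le 14N$.

\begin{step}\label{typeI}
$(S,G)$ is not of type I.
\end{step}

For type I we have $R=R_2+R_4$, with $R_2^2\le 0$ and $R_4^2\le 0$. By Step \ref{count},
$\delta=c+KR+R^2$. Therefore
$$2\delta-\frac c2-3R_4^2=\frac32c+2KR+2R_2^2-R_4^2\le\frac32c+2\mu_0 .$$
Using \eqref{master}, $c\le 2r+2$ and \eqref{budget}, we find
$$2\chi\le 3+5r+2\mu_0+14N\le 3+14(\mu_0+N)\le 339,$$
which contradicts $\chi\ge 189$.
\bigskip

So $(S,G)$ is of type II. For $t\in B$ we denote by $F_t$ the fibre of $f$ over $t$, and by
$\delta_t$ the number of moving points on $F_t$.

\begin{step}\label{fibres}
For every $t\in B$ one has $e(F_t^{\si}\setminus F_t^g)\le 4$. If $F_t$ contains no component of
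$V$ and $\delta_t>0$, then $g$ fixes a point of $H\cap F_t$.
\end{step}

The automorphism $g$ preserves every component of $F_t$, since the components of a reducible
fibre have negative self-intersection. So it acts trivially on $H^0(F_t,\C)$ and $H^2(F_t,\C)$.
The space $H^1(F_t,\C)$ injects equivariantly into $H^1(F,\C)$, on which $g$ has eigenvalues
$1,1,i,i,-i,-i$ by Proposition \ref{structure}. By the Lefschetz formula,
$e(F_t^{\si})-e(F_t^g)$ is the dimension of the $(-1)$-eigenspace of $\si$ in $H^1(F_t,\C)$.
This proves the first statement.

Assume now that $F_t$ contains no component of $V$, that $\delta_t>0$, and that $g$ fixes no point
of $H\cap F_t$. Then $F_t^{\si}\setminus F_t^g$ is a finite set, formed by the moving points and
by the points of $H\cap F_t$. Both subsets are nonempty and have even cardinality, so
$\delta_t=2$.

Blow up the isolated points of $S^{\si}$ and let $T$ be the quotient of the resulting surface by
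$\si$. Then $T$ is smooth and $T\to B$ is an elliptic fibration. Since $|M|$ is free, there is a
$2$-form on $S$ whose divisor equals $H$ near $F_t$. It descends to a $2$-form on $T$ without
zeros near the fibre $T_t$. Hence $T_t$ contains no $(-1)$-curve and, by the canonical bundle
formula, it is not a multiple fibre. The components of $T_t$ are the images of the components of
$F_t$ and of the exceptional curves. So $g$ moves exactly two components of $T_t$, namely those
coming from the two moving points, and these two curves are disjoint.

On the other hand, $T\to B$ has a section over a small disc around $t$, which we take as zero
section. Over this disc $g$ is the translation by a section. So $g$ acts by a translation on the
group of components of $T_t$ of multiplicity one. This translation is nonzero, because an
automorphism of the dual graph of a Kodaira fibre that fixes all the vertices of multiplicity one
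is the identity. Therefore $g$ moves all the components of multiplicity one, and there are
exactly two of them. Thus $T_t$ has Kodaira type $I_2$, $III$ or $III^*$. In the first two cases
the two components meet. In the third case $g$ moves six components. This contradiction proves the
second statement.

\begin{step}
Conclusion.
\end{step}

We first show that at most $HV$ fibres contain a component of $V$. Let $V_t\ne 0$ be the part of
$V$ supported on $F_t$. Then $KV_t=HV_t+V_t^2$, with $KV_t\ge 0$ and $V_t^2\le 0$. If $HV_t=0$,
then $KV_t=V_t^2=0$, which is impossible by the index theorem. So $HV_t\ge 1$, as required.

Let $c_H$ and $c_2$ be the numbers of fixed points of $g$ on $H$ and on $R_2$, so that
$c=c_H+c_2+e(R_4)$. By the first part of Step \ref{fibres},
$$\delta_t\le 4-e\bigl((R_2\setminus R_2^g)\cap F_t\bigr)\qquad\text{for all } t\in B.$$
We sum this inequality over the fibres that contain a component of $V$ or a point of $H^g$. There
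are at most $HV+c_H$ such fibres. They contain $R_2$ and, by the second part of Step
\ref{fibres}, all the moving points. Hence
$$\delta\le 4(HV+c_H)+c_2-e(R_2)\le 4HV+4c-4e(R_4)-e(R_2).$$
By adjunction, and since $R_2^2\le 0$ and $R_4^2\le 0$,
$$-8e(R_4)-2e(R_2)-3R_4^2=8KR_4+5R_4^2+2KR_2+2R_2^2\le 8KR_0\le 8\mu_0 .$$
So \eqref{master} gives
$$2\chi\le\frac{15}{2}c+2r+8\mu_0+8HV+14N .$$
By Step \ref{count} and \eqref{budget} we have $c\le 2r+2$ and $r\le 4+\mu_0/2$. Therefore
$$2\chi\le 83+\frac{33}{2}\mu_0+8HV+14N\le 83+\frac{33}{2}\cdot 16=347 .$$
This contradicts $\chi\ge 189$ and completes the proof.
\end{proof}

\end{document}
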